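\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tz}{\tilde z}
\newcommand{\Wick}{\mathrm{Wick}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Sharp Resolvent Estimates]{Sharp Resolvent Estimates for Non-Selfadjoint Operators with Double Characteristics}
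\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A10 (primary), 35P15 (secondary)}

\begin{document}

\begin{abstract}
We determine how far polynomial resolvent bounds extend into the pseudospectrum of a semiclassical operator with a doubly characteristic point. The quadratic approximation may be elliptic, or may only have trivial singular space. If its Hamilton map is diagonalizable, then for every $a>0$ the largest resolvent norm in $\re z\le ah\log(1/h)$, away from the quadratic spectrum, is $h^{-1-aT+o(1)}$, with $T$ explicit. With Jordan blocks the critical scale is $h\log(1/h)/\log\log(1/h)$, and on this scale we find the norm at each point up to a factor $h^{o(1)}$. Beyond these scales the resolvent need not exist.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\subsection{Earlier Resolvent Bounds}

Let $q$ be a complex quadratic form on $\R^{2d}$ with positive definite real part, and let $Q=q^w(x,hD_x)$ be its Weyl quantization. By work of J.~Sj\"ostrand \cite{Sj}, the spectrum of $Q$ is $h$ times an explicit discrete set. Unless $Q$ is normal, its resolvent grows exponentially in $|z|/h$ along rays inside the range of $q$; see N.~Dencker, J.~Sj\"ostrand and M.~Zworski \cite{DSZ} and K.~Pravda-Starov \cite{PS1}. Exponential upper bounds, with a logarithmic loss in the exponent when Jordan blocks occur, are due to M.~Hitrik, J.~Sj\"ostrand and J.~Viola \cite{HSV}; see also \cite{V3}.

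Now let $P=p^w(x,hD_x)$, where $p$ has a doubly characteristic point with quadratic part $q$. For $|z|\le Ch$ and $\dist(z,\Spec Q)\ge h/C$, the resolvent of $P$ is $\BigO(h^{-1})$, also for many non-elliptic $q$ \cite{Sj,HSS,HPS2,HPS3}. S.~Malkov \cite{Ma} recently proved this bound in half-planes $\re z\le Ch$, under more general dynamical hypotheses.

The first result in a larger region is Viola's \cite[Theorem 1.1]{V1}. For $\re q>0$ and $0<\gamma<1/8$, it gives
\begin{equation}\label{eGoal}
\|(P-z)^{-1}\|=\BigO(h^{-1-\gamma})
\end{equation}
when $|z|\le hf(h)$ and $\dist(z,\Spec Q)\ge hf(h)^{(1-d)/2}$, where
\[
f(h)=C_\gamma^{-1}(L/\log L)^{1/d},\qquad L:=\log(1/h).
\]
In \cite{V2}, Viola notes that the denominator $\log L$ can be removed. He also proves \eqref{eGoal} for non-elliptic $q$ with trivial singular space, with $f(h)=C^{-1}(\log L)^{1/d}$. To our knowledge these are the best results of this type for smooth symbols. (For eigenvalues in an analytic setting, see for instance \cite{Re}.)

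The proof in \cite{V1} treats $p-q$ as a small perturbation of $Q-z$, which requires $\|(Q-z)^{-1}\|\ll h^{-3/2}$. Inserting the bounds of \cite{HSV} would enlarge the region, but would leave this barrier in place. We remove the barrier, and then find the optimal $f$ for every $\gamma>0$.

\subsection{Hypotheses on the Symbol}\label{ssHyp}

Write $X=(x,\xi)$. Let $p\in S(1)$, that is, $p$ is bounded on $\R^{2d}$ together with all its derivatives. We assume
\[
\re p(X)>0\ \text{ for }X\ne0,\qquad \liminf_{|X|\to\infty}\re p(X)>0,\qquad p(X)=q(X)+\BigO(|X|^3),
\]
with $q$ a quadratic form. We also assume that, for some integer $k\ge0$,
\begin{equation}\label{eHyp}
\text{the forms } H_{\im q}^j\re q,\quad 0\le j\le 2k,\quad\text{have no common zero in }\R^{2d}\setminus\{0\},
\end{equation}
where $H_{\im q}$ is the Hamilton vector field. The case $k=0$ is the setting of \cite{V1}. The existence of some $k$ means that the singular space of $q$ is trivial \cite{HPS1}. This is the setting of \cite{V2}, and it includes quadratic parts of Kramers--Fokker--Planck type.

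We use the normal form of \cite[Proposition 2.1]{HSV} and \cite[Proposition 2.2]{V3}. There are a strictly convex real quadratic form $\Phi$ on $\C^d$ and a matrix $M$ in Jordan form such that $Q_1:=q^w(x,D_x)$ is unitarily equivalent to
\[
Q_0+\tfrac12\tr M,\qquad Q_0=Mx\cdot\partial_x,\qquad\text{on}\quad H_\Phi=\operatorname{Hol}(\C^d)\cap L^2(\C^d,e^{-2\Phi}).
\]
The Hamilton map $F=\frac12H_q$ is similar to $\frac i2(M\oplus -M^t)$. The diagonal entries $\lambda=(\lambda_1,\dots,\lambda_d)$ of $M$ have positive real parts, and the values of $q$ on $\R^{2d}$ are the numbers $2Mx\cdot\partial_x\Phi(x)$. With $\Sigma=\{\lambda\cdot\alpha:\alpha\in\mathbb N_0^d\}$ we have
\[
\Spec Q=h\left(\Sigma+\tfrac12\tr M\right).
\]
Let $n_j$ be the size of the Jordan block containing the $j$th coordinate, and let $n=\max n_j$.

If $n=1$, let $\G$ be the compact group obtained as the closure of the matrices
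\[
g_\ell=\diag(e^{i\ell(\lambda_1)},\dots,e^{i\ell(\lambda_d)}),\qquad \ell:\C\to\R\ \text{ real-linear}.
\]
It is the full torus when the $\lambda_j$ are rationally independent. We define
\begin{equation}\label{eT}
T=\min\{t\ge0:\ \Phi(e^{-tM}gx)\le\Phi(x)\ \text{ for all }x\in\C^d,\ g\in\G\}.
\end{equation}
We shall see that $T=0$ exactly when $Q$ is normal.

\begin{example}
Let $d=1$ and $q=e^{-i\theta}\xi^2+e^{i\theta}x^2$, with $0\le\theta<\pi/2$. Then $\lambda=2$. After a linear change of variable, $\Phi=\frac12(|x|^2-s\re x^2)$ with $0\le s<1$, and comparing the ranges of $q$ and $2(|x|^2-sx^2)$ gives $s=\sin\theta$. Hence
\[
T=\frac14\log\frac{1+\sin\theta}{1-\sin\theta},
\]
which matches the growth rate of spectral projections found by E.~B.~Davies and A.~B.~J.~Kuijlaars \cite{DK}.
\end{example}

\subsection{Main Theorems and Structure of the Paper}

The resolvent norm is taken to be infinite on the spectrum. For $f>0$ and $\beta\ge0$, put
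\[
\Omega(f,\beta)=\{z\in\C:\ \re z\le hf,\ \ \dist(z,\Spec Q)\ge hL^{-\beta}\}.
\]
The hypotheses of Section \ref{ssHyp} are in force throughout, and $h$ is sufficiently small.

\begin{theorem}\label{tDiag}
Suppose that $F$ is diagonalizable, and let $a>0$ and $0\le\sigma<1/2$. If $\re z\le ahL$ and $\dist(z,\Spec Q)\ge h^{1+\sigma}$, then, with $N=\max(0,\re z/h)$,
\begin{equation}\label{eMainUpper}
\|(P-z)^{-1}\|\le C(1+N)^d\,e^{TN}\left(\frac1h+\frac1{\dist(z,\Spec Q)}\right).
\end{equation}
Moreover, for every $\beta>d-1$,
\begin{equation}\label{eMainSharp}
\sup_{z\in\Omega(aL,\beta)}\|(P-z)^{-1}\|=h^{-1-aT+o(1)},\qquad h\to0^+.
\end{equation}
\end{theorem}

Thus, for every $\gamma>0$, the bound \eqref{eGoal} holds on $\Omega(aL,\beta)$ if $aT<\gamma$, whatever $\beta$ is. It fails if $aT>\gamma$ and $\beta>d-1$. The optimal growth factor is therefore $(\gamma/T)\log(1/h)$, in every dimension and without any arithmetic condition on $\lambda$.

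To treat Jordan blocks, set, for $\omega\in\Sigma$,
\[
J(\omega)=\max\Big\{\sum_j(n_j-1)\alpha_j:\ \lambda\cdot\alpha=\omega\Big\},\qquad
\Gamma_N(\zeta)=\max_{\omega\in\Sigma}\left(\frac{N}{|\zeta-\omega|}\right)^{J(\omega)}.
\]
Since $J(0)=0$, we have $\Gamma_N\ge1$. Also $J(\omega)\le\nu\re\omega$, where $\nu=\max_j (n_j-1)/\re\lambda_j$.

\begin{theorem}\label{tJordan}
Suppose that $F$ is not diagonalizable. Let $a>0$, $\beta\ge0$ and $N=L/\log L$. Uniformly for $z\in\Omega(aN,\beta)$ with $|z|\le ahN$,
\begin{equation}\label{eJordan}
\|(P-z)^{-1}\|=h^{-1+o(1)}\,\Gamma_N\!\left(z/h-\tfrac12\tr M\right).
\end{equation}
The upper bound in \eqref{eJordan} holds on all of $\Omega(aN,\beta)$, where it is at most $h^{-1-a\nu(1+\beta)-o(1)}$. If $\beta\ge(d-1)/2$, then \eqref{eJordan} is at least $h^{-1-ca}$ at some such point $z$, with $c>0$ depending only on $q$.
\end{theorem}

In this case the optimal growth factor has order $\gamma L/\log L$. Both theorems follow from estimates for $Q$ and a comparison principle, which says that $P$ and $Q$ have almost the same pseudospectra at all polynomial levels.

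\begin{theorem}\label{tCompare}
Let $\kappa\ge1$, and let $\rho,\sigma\ge0$ satisfy
\begin{equation}\label{eExponents}
3(2k+1)\rho+2(3n-2)\sigma<1.
\end{equation}
There is $h_0>0$ such that the following holds for $h\le h_0$, $\re z\le h^{1-\rho}$ and $h^{-1}\le\Lambda\le h^{-\kappa}$. Let $(A,B)$ be $(P,Q)$ or $(Q,P)$. If $\|(B-z')^{-1}\|\le\Lambda$ whenever $|z'-z|\le h^{1+\sigma}$, then $\|(A-z)^{-1}\|\le2\Lambda$.
\end{theorem}

When $Q$ is normal, this gives polynomial bounds in the larger region $\re z\le h^{1-\rho}$. When $Q$ is not normal, one might hope for some superpolynomial bound beyond the scales above. In general there is none.

\begin{theorem}\label{tUnstable}
Let $k=0$ and $\beta>d-1$, and suppose that $Q$ is not normal. Assume that $f(h)/L\to\infty$ if $n=1$, and that $f(h)\log L/L\to\infty$ if $n>1$. Then there are a symbol $\tilde p$, satisfying the hypotheses and having the same Taylor series as $p$ at $0$, and a sequence $h_j\to0$, such that $\tilde p^w(x,h_jD_x)$ has an eigenvalue in $\Omega(f(h_j),\beta)$ for every $j$.
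\end{theorem}

\begin{remark}
The points which give the lower bound in \eqref{eMainSharp} lie within $o(h)$ of $\Spec Q$. If the half-plane is replaced by the disc $|z|\le ahL$, the exponent $aT$ is therefore replaced by one between $aT\min_j\cos(\arg\lambda_j)$ and $aT$. The two values agree when the $\lambda_j$ are real. For discs and non-real $\lambda_j$ we do not determine the exact constant.
\end{remark}

Section \ref{sQuad} contains the upper and lower bounds for $Q$. Section \ref{sExt} localizes quasimodes near the origin. Section \ref{sInter} constructs operators which carry quasimodes of $P$ to approximate Jordan chains of $Q$, and conversely. The theorems are proved in Section \ref{sProofs}. Appendix \ref{aWick} collects the facts we use about scaling and quantization.

\section{Resolvent Estimates in the Quadratic Case}\label{sQuad}

We work on $H_\Phi$ and write $R(\zeta)=(Q_0-\zeta)^{-1}$. Polynomials are dense in $H_\Phi$, and $|u(x)|\le Ce^{\Phi(x)}\|u\|$ for $u\in H_\Phi$. The Riesz projection $\Pi_\omega$ at $\omega\in\Sigma$ retains the Taylor monomials $x^\alpha$ with $\lambda\cdot\alpha=\omega$; see \cite[Theorem 1.2]{V3}.

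Following A.~Aleman and J.~Viola \cite{AV}, we use composition operators $C_Bu(x)=u(Bx)$, with $B$ invertible. A change of variables shows that
\begin{equation}\label{eComp}
\Phi(Bx)\le\Phi(x)\ \text{ for all }x\quad\Longrightarrow\quad\|C_B\|\le|\det B|^{-1}.
\end{equation}
Because $\re q\ge0$, the function $t\mapsto\Phi(e^{-tM}x)$ is nonincreasing. For $x\ne0$ it is analytic and positive and tends to $0$, so it is strictly decreasing. In particular $e^{-tQ_0}=C_{e^{-tM}}$ is bounded, locally uniformly in $t\ge0$. For $\zeta\notin\Sigma$, one checks on polynomials that
\begin{equation}\label{eSplit}
R(\zeta)=\int_0^te^{s\zeta}e^{-sQ_0}\,ds+e^{t\zeta}e^{-tQ_0}R(\zeta).
\end{equation}

\subsection{The Diagonalizable Case}

Let $n=1$. If $\omega=\lambda\cdot\alpha$, then $g_\ell^\alpha=e^{i\ell(\omega)}$. Thus $\chi_\omega(g)=g^\alpha$ is a character of $\G$ which depends only on $\omega$, and different $\omega$ give different characters. With normalized Haar measure, for $t\ge T$,
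\begin{equation}\label{eAverage}
e^{-t\omega}\Pi_\omega=\int_\G\overline{\chi_\omega(g)}\,C_{e^{-tM}g}\,dg.
\end{equation}

\begin{proposition}\label{pUpper}
If $N\ge0$, $\re\zeta\le N$ and $\zeta\notin\Sigma$, then
\[
\|R(\zeta)\|\le C(1+N)^de^{TN}\left(1+\dist(\zeta,\Sigma)^{-1}\right).
\]
\end{proposition}

\begin{proof}
By \eqref{eT}, \eqref{eComp} and \eqref{eAverage}, we have $\|\Pi_\omega\|\le Ce^{T\re\omega}$. For $t=T+(1+N)^{-1}$, it follows that
\[
\|e^{-tQ_0}R(\zeta)\|\le\sum_{\omega\in\Sigma}\frac{e^{-t\re\omega}\|\Pi_\omega\|}{|\omega-\zeta|}
\le\frac{C}{\dist(\zeta,\Sigma)}\sum_\alpha e^{-\re\lambda\cdot\alpha/(1+N)}\le\frac{C(1+N)^d}{\dist(\zeta,\Sigma)}.
\]
Insert this in \eqref{eSplit}.
\end{proof}

We next show that the rate $T$ is attained at every large scale. For simple eigenvalues, a formula for the growth of individual projections is given in \cite{V3}.

\begin{lemma}\label{lProj}
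For all large $N$ there is $\omega\in\Sigma$ with $\re\omega\le N$ and $\|\Pi_\omega\|\ge e^{TN-CN^{3/4}}$.
\end{lemma}

\begin{proof}
We may assume $T>0$. By minimality of $T$ and compactness, there are $x_0\ne0$ and $g_0\in\G$ such that $y_0=e^{-TM}g_0x_0$ satisfies $\Phi(y_0)=\Phi(x_0)$. Put $\xi_0=2\partial_x\Phi(y_0)$, so that
\begin{equation}\label{ePolar}
\re(\xi_0\cdot x)=\Phi(x)+\Phi(y_0)-\Phi(x-y_0).
\end{equation}
The functions $u_s(x)=\exp(\sqrt s\,\xi_0\cdot x-s\Phi(y_0))$ satisfy $|u_s(x)|e^{-\Phi(x)}=e^{-\Phi(x-\sqrt s y_0)}$, so their norms do not depend on $s$. On $\G$, consider
\[
\Theta_s(g)=e^{-s\Phi(x_0)}u_s(\sqrt s\,e^{-TM}gx_0)=e^{s\psi(g)},\qquad\psi(g)=\xi_0\cdot e^{-TM}gx_0-2\Phi(y_0).
\]
Its Fourier series is $\sum c_\omega\chi_\omega$, where $c_\omega=e^{-T\omega-s\Phi(x_0)}(\Pi_\omega u_s)(\sqrt s\,x_0)$. Hence
\begin{equation}\label{eCoeff}
|c_\omega|\le Ce^{-T\re\omega}\|\Pi_\omega\|.
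\end{equation}
By \eqref{eT} and \eqref{ePolar}, we have $\re\psi(g_0)=0$ and $\re\psi(g)\le-c|(g-g_0)x_0|^2$. Integration over a ball of radius $1/s$ about $g_0$ gives $\|\Theta_s\|_{L^2(\G)}\ge cs^{-d/2}$.

Let $\mathcal L$ be $-i$ times the derivative at $t=0$ along $g\mapsto e^{it\re M}g$. Then $\mathcal L\chi_\omega=(\re\omega)\chi_\omega$. The function $\mathcal L\psi$ is linear in $gx_0$, so with $b=\mathcal L\psi(g_0)$ we have $|\mathcal L\psi(g)-b|\le C|(g-g_0)x_0|$. Splitting $\G$ according to whether $|(g-g_0)x_0|\le s^{-1/4}$, we find for large $s$ that
\[
\|(\mathcal L-sb)\Theta_s\|\le Cs^{3/4}\|\Theta_s\|+Cse^{-c\sqrt s}\le C's^{3/4}\|\Theta_s\|.
\]
By Parseval's identity, at least half of $\sum|c_\omega|^2$ comes from the $\BigO(s^d)$ points $\omega$ with
\begin{equation}\label{eWindow}
|\re\omega-sb|\le2C's^{3/4}.
\end{equation}
One of these has $|c_\omega|\ge cs^{-d}$. Letting $s\to\infty$ in \eqref{eWindow} shows that $b$ is real and nonnegative. If $b$ were $0$, only monomials of degree $\BigO(s^{3/4})$ would contribute to this $c_\omega$, and we would get
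\[
|c_\omega|\le e^{-2s\Phi(y_0)}\sum_{m\le Cs^{3/4}}\frac{(Cs)^m}{m!}\le e^{-cs},
\]
a contradiction. So $b>0$. Choose $s$ with $sb+2C's^{3/4}=N$, and use \eqref{eCoeff}.
\end{proof}

In particular, $Q$ is not normal if $T>0$. If $T=0$, then $\Phi$ is invariant under $\G$ and the $C_g$ are unitary. The projections $\Pi_\omega$ are then orthogonal by \eqref{eAverage}, and $Q$ is normal.

To pass from projections to the resolvent, we must allow for eigenvalues which are extremely close to one another.

\begin{proposition}\label{pLower}
Let $\delta=\delta(N)>0$ satisfy $\delta N^{d-1}\to0$. For large $N$ there is $\zeta$ with $\re\zeta\le N$, $\dist(\zeta,\Sigma)=\delta$ and $\|R(\zeta)\|\ge e^{TN-o(N)}$.
\end{proposition}

\begin{proof}
Take $\omega$ from Lemma \ref{lProj}, applied with $N-1$. Let $\mathcal C$ be the set of points of $\Sigma$ which can be joined to $\omega$ by a chain in $\Sigma$ with steps at most $2\delta$. The unit disc about $\omega$ contains $\BigO(N^{d-1})$ points of $\Sigma$. Therefore $\mathcal C$ has $\BigO(N^{d-1})$ elements and diameter $o(1)$. Consider the union of the closed discs of radius $\delta$ centred on $\mathcal C$. Its boundary has length $o(1)$ and consists of points at distance $\delta$ from $\Sigma$. By the Riesz formula, some $\zeta$ on this boundary has $\|R(\zeta)\|\ge\|\Pi_{\mathcal C}\|$, where $\Pi_{\mathcal C}=\sum_{\omega'\in\mathcal C}\Pi_{\omega'}$. It remains to show that, for each $\eps>0$ and large $N$,
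\begin{equation}\label{eCluster}
\|\Pi_\omega\|\le C_\eps e^{\eps N}\|\Pi_{\mathcal C}\|.
\end{equation}

Let $I=\{\alpha:\lambda\cdot\alpha\in\mathcal C\}$, and let $V\subset\R^d$ be spanned by the differences of elements of $I$. By the definition of $\mathcal C$, the space $V$ has a basis of integer vectors $e_i$ with $|e_i|=\BigO(N)$ and $|\lambda\cdot e_i|\le2\delta$. Their Gram determinant is at least $1$, so the dual basis of $V$ consists of vectors of length $\BigO(N^{d-1})$. The orthogonal projection of $\lambda$ onto $V\otimes\C$ is therefore $\BigO(\delta N^{d-1})$. Subtracting it from $\lambda$, we obtain $\lambda'=\lambda+o(1)$ such that $\lambda'\cdot\alpha$ is constant on $I$. For $g'_\ell=\diag(e^{i\ell(\lambda_j')})$, the operator $C_{g_\ell'}$ thus acts on the range of $\Pi_{\mathcal C}$ as a scalar of modulus one.

Since $\Phi(e^{-\eps M}x)<\Phi(x)$ for $x\neq0$, there is $r>0$ such that $\Phi(e^{-\eps M}gx)\le\Phi(x)$ for all diagonal unitary $g$ with $\|g-1\|\le2r$. Fix a finite $r$-net of $\G$ consisting of matrices $g_\ell$. For large $N$, every $g\in\G$ is within $2r$ of one of the corresponding $g_\ell'$. By \eqref{eComp},
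\[
\|C_{e^{-\eps M}g}\Pi_{\mathcal C}\|=\|C_{e^{-\eps M}g(g'_\ell)^{-1}}\Pi_{\mathcal C}\|\le C_\eps\|\Pi_{\mathcal C}\|.
\]
The integral of $\overline{\chi_\omega(g)}\,C_{e^{-\eps M}g}\Pi_{\mathcal C}$ over $\G$ is $e^{-\eps\omega}\Pi_\omega$, and \eqref{eCluster} follows.
\end{proof}

\subsection{Jordan Blocks}

Here factors $e^{\BigO(N)}$ are negligible. As in \cite[Section 4]{HSV}, we may therefore compare with the standard Fock space.

\begin{proposition}\label{pJordan}
For each $a>0$ there is $C$ such that, if $N\ge1$, $\re\zeta\le aN$ and $\dist(\zeta,\Sigma)\ge e^{-N}$, then $\|R(\zeta)\|\le e^{CN}\Gamma_N(\zeta)$. If also $|\zeta|\le aN$, then $\|R(\zeta)\|\ge e^{-CN}\Gamma_N(\zeta)$.
\end{proposition}

\begin{proof}
Let $\|\cdot\|_*$ be the norm in which the monomials are orthogonal and $\|x^\alpha\|_*^2=\alpha!$. Let $u_m$ be the homogeneous part of degree $m$ of $u\in H_\Phi$. Comparing $\Phi$ from above and below with multiples of $|x|^2$ gives
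\begin{equation}\label{eFock}
\|u_m\|_*\le C^{m+1}\|u\|,\qquad\|u_m\|\le C^{m+1}\|u_m\|_*.
\end{equation}
Write $\mathcal N=M'x\cdot\partial_x$, where $M'$ is the nilpotent part of $M$. On homogeneous polynomials of degree $m$, which form a symmetric tensor power of $\C^d$, we have $\|\mathcal N\|_*\le m$ and $\|e^{-tQ_0}\|_*\le\|e^{-tM}\|^m$. This space is the orthogonal sum of its intersections with the ranges of the $\Pi_\omega$. On each intersection,
\begin{equation}\label{eNeumann}
R(\zeta)=\sum_{j=0}^{J(\omega)}(\omega-\zeta)^{-j-1}(-\mathcal N)^j,
\end{equation}
and a nonzero intersection has $\re\omega\ge cm$ and $J(\omega)\le Cm$. The norm of \eqref{eNeumann} is at most
\[
e^N(J(\omega)+1)\max\left(1,\frac m{|\omega-\zeta|}\right)^{J(\omega)}\le e^NC^{m+1}\Gamma_N(\zeta).
\]
Indeed, either $m\le2aN/c$, or else $|\omega-\zeta|\ge cm/2$. Fix $t$ so that $\|e^{-tM}\|$ is small enough, and sum over $m$ using \eqref{eFock}. This gives $\|e^{-tQ_0}R(\zeta)\|\le Ce^N\Gamma_N(\zeta)$, and \eqref{eSplit} yields the upper bound.

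For the lower bound, $\|R(\zeta)\|\ge|\zeta|^{-1}$ settles the case $\Gamma_N(\zeta)=1$. Otherwise let $\omega$ realize the maximum, so that $|\omega-\zeta|<N$, and write $J=J(\omega)$. Choose $\alpha$ realizing $J(\omega)$. We may place the whole degree of $x^\alpha$ in each block on the first variable of the Jordan chain of that block. Then $|\alpha|=\BigO(N)$. The polynomials $\mathcal N^jx^\alpha$ involve disjoint sets of monomials, so they are orthogonal. The highest power of $t$ in $e^{t\mathcal N}x^\alpha=(e^{tM'}x)^\alpha$ shows that
\[
\mathcal N^Jx^\alpha=J!\prod_j\big((n_j-1)!\big)^{-\alpha_j}\,x^{\alpha'},
\]
where $\alpha'$ is a permutation of $\alpha$. By \eqref{eFock} and \eqref{eNeumann}, $\|R(\zeta)\|\ge e^{-CN}J!\,|\omega-\zeta|^{-J-1}$. Finally, $J!\ge e^{-N}N^J$.
\end{proof}

\section{Estimates in the Exterior Region}\label{sExt}

We rescale as in Appendix \ref{aWick}. Thus $P$ and $Q$ become $hP_1$ and $hQ_1$, where $P_1$ is the $h=1$ Weyl quantization of $h^{-1}p(h^{1/2}X)$. In this section $A=\fa^w(x,D_x)$ is either $P_1$ or $Q_1$. In both cases $\re\fa\ge0$, the symbol $\fa$ vanishes to second order at $0$, and
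\begin{equation}\label{eSymb}
|\partial^\alpha\fa|\le C_\alpha h^{(|\alpha|-2)/2},\qquad|\alpha|\ge2.
\end{equation}
It follows that $|\nabla\re\fa|\le C(\re\fa)^{1/2}$, and that the flow $\phi_s=\exp(sH_{\im\fa})$ is uniformly Lipschitz for $0\le s\le1$. We fix a large constant $K_0$ and consider parameters
\begin{equation}\label{eK}
K\ge K_0,\qquad E:=K^{2k+1}\le h^{-1},\qquad\re\tz\le K/K_0.
\end{equation}
No condition is placed on $\im\tz$.

\begin{lemma}\label{lFlow}
If $|X|^2\ge E$, then $\re\fa(\phi_sX)\ge cK$ for $s$ in a subset of $[0,1/K]$ of measure at least $1/(2K)$.
\end{lemma}

\begin{proof}
Let $A=P_1$ and $Y=h^{1/2}X$. If $|Y|$ exceeds a small fixed constant, then $\re\fa(\phi_sX)\ge c/h\ge cK$ for all $s\in[0,1/K]$. Otherwise consider
\[
\psi(s)=|X|^{-2}\re\fa(\phi_sX)=|Y|^{-2}\re p(\exp(sH_{\im p})Y)\ge0.
\]
We have $H_{\im p}^j\re p=H_{\im q}^j\re q+\BigO(|Y|^3)$. Hence $\psi^{(2k+1)}=\BigO(1)$ on $[0,1]$, and $\sum_{j\le2k}|\psi^{(j)}(0)|\ge c$ by \eqref{eHyp}. So $\psi(t/K)$, for $0\le t\le1$, differs by $\BigO(K^{-2k-1})$ from a polynomial in $t$ of degree at most $2k$ having a coefficient of modulus at least $cK^{-2k}$. By Lagrange interpolation, such a polynomial has modulus at least $c'K^{-2k}$ on half of $[0,1]$. Since $|X|^2K^{-2k}\ge K$, the lemma follows. For $A=Q_1$, the second argument applies to every $X$.
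\end{proof}

We now use a bounded multiplier obtained by averaging along the flow. This method comes from \cite{HSS,HPS2} and, in its Wick form, from \cite{PS2}. Here the averaging time is $1/K$. The wave packet transform $\mathcal W$ is defined in Appendix \ref{aWick}.

\begin{proposition}\label{pExt}
Under \eqref{eK}, every $u\in\mathcal S(\R^d)$ satisfies
\[
\|u\|\le\frac CK\|(A-\tz)u\|+C\|\mathcal Wu\|_{L^2(|X|^2\le E)}.
\]
\end{proposition}

\begin{proof}
Define
\[
b=\frac{K\re\fa}{K+\re\fa},\qquad\langle b\rangle=K\int_0^{1/K}b\circ\phi_s\,ds,\qquad G=2-\int_0^{1/K}(1-Ks)\,b\circ\phi_s\,ds.
\]
Then $0\le b\le\min(K,\re\fa)$ and $|\nabla b|\le CK^{1/2}$. Hence $3/2\le G\le2$ and $|\nabla G|\le C$. Integration by parts gives $\{G,\im\fa\}=\langle b\rangle-b$. The real part of the symbol on the right of \eqref{eWickComp} is therefore
\[
G\re\fa-\tfrac12\nabla G\cdot\nabla\re\fa+\tfrac12(\langle b\rangle-b)\ \ge\ \re\fa-C(\re\fa)^{1/2}+\tfrac12\langle b\rangle\ \ge\ \tfrac12\langle b\rangle-C.
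\]
By Lemma \ref{lFlow}, $\langle b\rangle\ge cK$ where $|X|^2\ge E$. Since $G^{\Wick}$ is selfadjoint and $0\le G^{\Wick}\le2$, we obtain
\[
\re\langle G^{\Wick}(A-\tz)u,u\rangle\ge cK\|\mathcal Wu\|^2_{L^2(|X|^2\ge E)}-(C+2K/K_0)\|u\|^2.
\]
For $K_0$ large, the claim follows from the Cauchy--Schwarz inequality and the fact that $\mathcal W$ is an isometry.
\end{proof}

The next proposition localizes a quasimode with almost no increase in its error. The weighted norms $\|\cdot\|_s$ are defined in Appendix \ref{aWick}.

\begin{proposition}\label{pLoc}
Fix $j\ge1$ and assume \eqref{eK}. Let $K^{1-j}\le\eps\le1$, and let $u\in\mathcal S$ satisfy $\|u\|=1$ and $\|(A-\tz)u\|\le\eps$. Then there is $v\in\mathcal S$ such that, with $w=(A-\tz)v$,
\[
\|v-u\|\le C/K,\qquad\|w\|\le(1+C/K)\eps,\qquad\|v\|_s+\eps^{-1}\|w\|_s\le C_sE^{s/2}\quad(s\in\mathbb N).
\]
The constants may depend on $j$.
\end{proposition}

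\begin{proof}
Choose $\chi_0,\dots,\chi_{j+1}\in C_0^\infty(\R^{2d};[0,1])$ with $\chi_0(Y)=1$ for $|Y|\le2$ and $\chi_{i+1}=1$ near $\operatorname{supp}\chi_i$. Let $\Xi_i$ be the Weyl quantization of $\chi_i(E^{-1/2}X)$. In the variable $Y=E^{-1/2}X$, the symbol calculus is semiclassical with parameter $1/E$. By \eqref{eSymb} and $hE\le1$, the symbol $E^{-1}\fa$ is bounded in $S(\langle Y\rangle^2)$. The calculus \cite[Chapter 7]{DS} then gives the following facts.
\begin{itemize}
\item $\|\Xi_i\|\le1+C/E$.
\item The symbols of $\Xi_i$ and $[A,\Xi_i]$ are bounded in $S(\langle Y\rangle^{-s})$ for every $s$. These operators are therefore $\BigO(E^{s/2})$ from $L^2$ to the norm $\|\cdot\|_s$.
\item $[A,\Xi_i]\Xi_{i-1}$ is $\BigO(E^{-\infty})$ from $L^2$ to each norm $\|\cdot\|_s$.
\item $\|\mathcal W(1-\Xi_i)u\|_{L^2(|X|^2\le E)}=\BigO(E^{-\infty})$.
\end{itemize}
For the last fact, majorize the indicator function of $\{|Y|\le1\}$ by a smooth cutoff supported in $\{|Y|\le3/2\}$. The Wick quantization of this cutoff has a Weyl symbol which is $\BigO(E^{-\infty})$, with all derivatives, on $\{|Y|\ge2\}$.

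Put $u_i=(1-\Xi_i)u$. Then $(A-\tz)u_i=(1-\Xi_i)(A-\tz)u-[A,\Xi_i]u$, so Proposition \ref{pExt} gives
\[
\|u_i\|\le\frac CK(\eps+\|u_{i-1}\|)+\BigO(E^{-\infty}).
\]
By induction, $\|u_j\|\le C(\eps/K+K^{-j})\le C'\eps/K$, and likewise for $u_{j+1}$. Take $v=\Xi_{j+1}u$. All the estimates now follow from
\[
w=\Xi_{j+1}(A-\tz)u+[A,\Xi_{j+1}]u_j+[A,\Xi_{j+1}]\Xi_ju.\qedhere
\]
\end{proof}

\section{Intertwining the Operator with its Quadratic Part}\label{sInter}

Let $\mu=h^{1/2}$, and let $\mathcal D_r$ be the finite-dimensional space of Weyl quantizations of polynomials of degree at most $r$. Let $(A,B)$ be $(P_1,Q_1)$ or $(Q_1,P_1)$. By Taylor's formula there are $A_l\in\mathcal D_{l+2}$, independent of $h$, such that for every $m\ge0$,
\begin{equation}\label{eTaylor}
A-Q_1-\sum_{l=1}^m\mu^lA_l\quad\text{has a symbol which is }\BigO(\mu^{m+1})\text{ in }S(\langle X\rangle^{m+3}).
\end{equation}
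The same holds for $B$, with operators $B_l$.

In general $A$ and $B$ are not formally conjugate, since their eigenvalues differ. We use instead the part of the formal expression $e^{tB}e^{-tA}$ which is polynomial in $t$. It plays the role which the quantum Birkhoff normal form has in the selfadjoint theory (see for example \cite{CV}), and it needs no hypothesis on resonances. Write $\tilde n=3n-2$.

\begin{lemma}\label{lInter}
There are polynomials $U_m(t)$, $m\ge0$, of degree at most $\tilde nm$ and with coefficients in $\mathcal D_{3m}$, such that $U_0=1$ and
\begin{equation}\label{eRec}
U_m'=[Q_1,U_m]+\sum_{l=1}^m(B_lU_{m-l}-U_{m-l}A_l).
\end{equation}
\end{lemma}

\begin{proof}
By an exponential polynomial of degree at most $r$ we mean a finite sum of terms $ct^je^{\omega t}$, with $j\le r$ and $\omega\in\C$. The derivation $\ad=[Q_1,\cdot\,]$ preserves each $\mathcal D_r$ and acts on symbols as $-iH_q$. Hence $W(t):=e^{t\ad}W$ is obtained by composing the symbol of $W$ with $e^{-2itF}$. For $W\in\mathcal D_{l+2}$, it is an exponential polynomial of degree at most $(n-1)(l+2)$.

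Let $V_m(t)\in\mathcal D_{3m}$ solve \eqref{eRec} with $V_0=1$ and $V_m(0)=0$ for $m\ge1$. Iterate Duhamel's formula, using that $e^{t\ad}$ is multiplicative. This expresses $V_m(t)$ as a finite signed sum of integrals, over $0<s_i<\dots<s_1<t$, of products in some order of $W_1(s_1),\dots,W_i(s_i)$. Here $W_r\in\{A_{l_r},B_{l_r}\}$ and $l_1+\dots+l_i=m$. Integrate successively in $s_i,\dots,s_1$. Each integration raises the degree by at most one, so $V_m$ is an exponential polynomial of degree at most
\[
\sum_{r=1}^i\big((n-1)(l_r+2)+1\big)\le\tilde n\sum_{r=1}^i l_r=\tilde nm.
\]
Let $U_m$ consist of the terms of $V_m$ with $\omega=0$. The system \eqref{eRec} has constant coefficients and the functions $t^je^{\omega t}$ are linearly independent. Hence the $U_m$ also solve it.
\end{proof}

Fix $m_0\ge1$ and define
\[
Z_j=\sum_{m=0}^{m_0}\mu^mU_m^{(j)}(0),\qquad j\ge0.
\]
Only terms with $\tilde nm\ge j$ contribute. In particular, $Z_j=0$ for $j>\tilde nm_0$. Differentiating \eqref{eRec} $j$ times at $t=0$ and using \eqref{eTaylor}, we get
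\begin{equation}\label{eInter}
BZ_j-Z_jA=Z_{j+1}+\mathcal E_j,\qquad\|\mathcal E_jv\|\le C\mu^{m_0+1}\|v\|_{3m_0+3}.
\end{equation}
Indeed, $\mathcal E_j$ is a sum of products of $\mu^mU_m^{(j)}(0)$ with remainders \eqref{eTaylor} of index $m_0-m$, and $3m+(m_0-m+3)\le3m_0+3$.

\section{Proofs of the Theorems}\label{sProofs}

\begin{proof}[Proof of Theorem \ref{tCompare}]
Choose $\rho'>\rho$ so that \eqref{eExponents} still holds with $\rho'$. Put
\[
K=h^{-\rho'},\qquad E=K^{2k+1},\qquad\theta=\mu E^{3/2},\qquad r=h^\sigma,\qquad\tau=\theta r^{-\tilde n}.
\]
By \eqref{eExponents}, $\tau$ is a positive power of $h$, and $\theta\le\tau$. We rescale, keeping the names $A$ and $B$, and set $\tz=z/h$ and $\eps=(2h\Lambda)^{-1}$. Then \eqref{eK} holds and $h^{\kappa-1}/2\le\eps\le1$. By hypothesis, the resolvent of $B$ has norm at most $1/(2\eps)$ on the disc of radius $r$ about $\tz$. Cauchy's inequalities give
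\begin{equation}\label{eCauchy}
\|(B-\tz)^{-j-1}\|\le\frac{r^{-j}}{2\eps},\qquad j\ge0.
\end{equation}

Suppose that the conclusion fails. Then $A-\tz$ or its adjoint maps some unit vector to a vector of norm less than $\eps$. Since $\bar p$ satisfies the same hypotheses as $p$, we may assume the former. Since $\mathcal S$ is a core for $A$ (see \cite{Ho} for $Q_1$), we may take the vector in $\mathcal S$. Proposition \ref{pLoc}, with its index chosen large in terms of $\kappa$ and $\rho'$, provides $v$ and $w=(A-\tz)v$.

An element of $\mu^m\mathcal D_{3m}$ which is $\mu^m$ times a fixed operator maps $v$ to a vector of norm $\BigO(\theta^m)$, and $w$ to one of norm $\BigO(\theta^m\eps)$. Moreover, $r^{-j}\theta^m\le\tau^m$ when $j\le\tilde nm$. Therefore
\[
\|Z_0v\|=1+o(1),\qquad\|Z_0w\|\le(1+o(1))\eps,\qquad r^{-j}\|Z_jw\|\le C\tau\eps\quad(j\ge1).
\]
For $j\le\tilde nm_0$ we also have $r^{-j}\|\mathcal E_jv\|\le C\tau^{m_0+1}$, which is $o(\eps)$ once $m_0$ is fixed large enough. By \eqref{eInter},
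\[
(B-\tz)Z_jv=Z_{j+1}v+Z_jw+\mathcal E_jv.
\]
This chain of equations terminates, and it gives
\[
Z_0v=\sum_{j=0}^{\tilde nm_0}(B-\tz)^{-j-1}(Z_jw+\mathcal E_jv).
\]
With \eqref{eCauchy} we obtain $1+o(1)\le\frac12+o(1)$, a contradiction for small $h$. The errors are uniform in $z$ and $\Lambda$.
\end{proof}

In the remaining proofs we use
\[
\|(Q-z)^{-1}\|=h^{-1}\|R(\zeta)\|,\qquad\zeta=z/h-\tfrac12\tr M.
\]

\begin{proof}[Proof of Theorem \ref{tDiag}]
Choose $\sigma'\in(\sigma,1/2)$, and then $\rho>0$ so small that \eqref{eExponents} holds for $(\rho,\sigma')$. On the disc of radius $h^{1+\sigma'}$ about $z$, Proposition \ref{pUpper} bounds the resolvent of $Q$ by a constant multiple of the right side of \eqref{eMainUpper}. This bound lies between $h^{-1}$ and a fixed power of $h^{-1}$. Theorem \ref{tCompare} gives \eqref{eMainUpper}, and hence the upper bound in \eqref{eMainSharp}.

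For the lower bound, apply Proposition \ref{pLower} with $N=aL-C$ and $\delta=2L^{-\beta}$, where $C$ is a large constant. We obtain $z_0$ with $\|(Q-z_0)^{-1}\|\ge h^{-1-aT+o(1)}$, such that the disc of radius $h^{1+\sigma'}$ about $z_0$ lies in $\Omega(aL,\beta)$. Let $\Lambda=\frac13\|(Q-z_0)^{-1}\|$. Then $\Lambda\ge(3h\delta)^{-1}\ge h^{-1}$, and $\Lambda$ is polynomially bounded by Proposition \ref{pUpper}. Theorem \ref{tCompare}, with $(A,B)=(Q,P)$, shows that the resolvent norm of $P$ exceeds $\Lambda$ somewhere in that disc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tJordan}]
Note that $e^{\BigO(N)}=h^{o(1)}$ and $N^N=h^{-1+o(1)}$. Let $z\in\Omega(aN,\beta)$. The terms in $\Gamma_N(\zeta)$ with $\re\omega\le aN+1$ are at most $(NL^\beta)^{\nu(aN+1)}$. If $\re\omega=aN+y$ with $y\ge1$, the term is at most $\max(1,N/y)^{\nu(aN+y)}\le N^{\nu aN}e^{\nu N}$. Thus
\[
\Gamma_N(\zeta)\le h^{-a\nu(1+\beta)-o(1)}.
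\]
Every term which exceeds $1$ has $J(\omega)=\BigO(N)$. So $\Gamma_N$ changes by at most a factor $e^{\BigO(N)}$ when $z$ moves by at most $hL^{-\beta}/2$. Fix small $\rho,\sigma>0$ satisfying \eqref{eExponents}. Proposition \ref{pJordan} and Theorem \ref{tCompare} now give
\begin{equation}\label{eJUp}
\|(P-z')^{-1}\|\le h^{-1}e^{\BigO(N)}\Gamma_N(\zeta),\qquad|z'-z|\le hL^{-\beta}/4.
\end{equation}

Suppose also that $|z|\le ahN$. By Proposition \ref{pJordan}, $\|(Q-z)^{-1}\|\ge3\Lambda$, where $\Lambda=\frac13h^{-1}e^{-CN}\Gamma_N(\zeta)$. If $\Lambda<h^{-1}$, the lower bound in \eqref{eJordan} follows from $\|(P-z)^{-1}\|\ge c/(hN)$, which is seen by applying $P_1-z/h$ to a fixed Gaussian. If $\Lambda\ge h^{-1}$, Theorem \ref{tCompare} gives $z'$ with $|z'-z|\le h^{1+\sigma}$ and $\|(P-z')^{-1}\|>\Lambda$. By \eqref{eJUp} and Cauchy's inequality,
\[
\|(P-z')^{-1}-(P-z)^{-1}\|\le h^\sigma L^\beta e^{\BigO(N)}\Lambda=o(\Lambda).
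\]
This proves \eqref{eJordan}.

Finally, choose $j$ with $n_j\ge2$, and let $\omega=m\lambda_j$ with $m=\lfloor aN/(2|\lambda_j|)\rfloor$. Then $J(\omega)\ge m$. At most $d-1$ of the $\lambda_i$ are distinct, so the disc of radius $2$ about $\omega$ contains $\BigO(N^{d-2})$ points of $\Sigma$. If $\beta\ge(d-1)/2$, the discs of radius $L^{-\beta}$ about these points have total area $o(1)$. Hence some $\zeta$ with $|\zeta-\omega|\le1$ corresponds to an admissible $z$. For it, $\Gamma_N(\zeta)\ge N^m=h^{-a/(2|\lambda_j|)+o(1)}$.
\end{proof}

The last proof adapts the familiar description of pseudospectra by rank one perturbations \cite{TE}.

\begin{proof}[Proof of Theorem \ref{tUnstable}]
We first claim the following, for any symbol $p$ as in the theorem and any $s\in\mathbb N$. For all small $h$ there is $\varphi\in\mathcal S(\R^{2d})$, vanishing near $0$ and with $\|\varphi\|_{C^s}=o(1)$, such that $(p+\varphi)^w(x,hD_x)$ has an eigenvalue $z$ in the interior of $\Omega(f(h),\beta)$, with $\re z=\BigO(hL)$.

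Apply Theorem \ref{tDiag} or Theorem \ref{tJordan}, with $a$ large and with an exponent $\beta'\in(d-1,\beta)$. This gives a point $z$ in that interior for which $\eps:=\|(P_1-z/h)^{-1}\|^{-1}$ satisfies $h^\kappa\le\eps\le h^{2s}$, for some fixed $\kappa$. By Proposition \ref{pLoc} with $K=E=h^{-1/2}$, there is a unit vector $v\in\mathcal S$ such that $w=(P_1-z/h)v$ satisfies
\[
\|v\|_i+\eps^{-1}\|w\|_i\le C_ih^{-i/4},\qquad i\ge0.
\]
Let $r$ be the Weyl symbol of the operator $\langle\cdot,v\rangle w$. Derivatives of $r$ correspond to commutators with $x$ and $D_x$, so \eqref{eWeylBounds} gives $|\partial^\alpha r|\le C_\alpha\eps h^{-|\alpha|/4}$. Let $r_1=(1-\chi(X/h))r$, where $\chi\in C_0^\infty$ equals $1$ near $0$. By \eqref{eWeylBounds} again, $\|(r-r_1)^w\|\le C\eps h^{2d}$. The compact operator $(P_1-z/h)^{-1}r_1^w$ is thus within $\BigO(h^{2d})$ of the orthogonal projection $\langle\cdot,v\rangle v$. It therefore has an eigenvalue $1/t$ with $|t|\le2$, and $z/h$ is an eigenvalue of $P_1-tr_1^w$. The claim follows with $\varphi(X)=-th\,r_1(h^{-1/2}X)$, since $\|\varphi\|_{C^s}\le C\eps h^{1-3s/2}$.

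Now apply the claim successively to $p_0=p$ and to $p_j=p_{j-1}+\varphi_j$, with $s_j\to\infty$ and $h_j\to0$. Since $k=0$, we have $\re p\ge c\min(|X|^2,1)$. Also $|\varphi_j|\le C\|\varphi_j\|_{C^2}\min(|X|^2,1)$. If the norms $\|\varphi_j\|_{C^{s_j}}$ decrease fast enough, then all the $p_j$ satisfy the hypotheses, and so does their limit $\tilde p$ in $S(1)$. The difference $\tilde p-p$ is flat at $0$.

For small $h$, the spectrum of $P$ is discrete in a fixed half-plane $\re z<c$. This follows from the ellipticity of $\re p$ at infinity and analytic Fredholm theory, and it remains true after adding the compact operators $\varphi_i^w$. The eigenvalue produced at step $j$ is therefore isolated and has finite multiplicity. By the Calder\'on--Vaillancourt theorem, the later corrections can be taken so small that an eigenvalue remains in $\Omega(f(h_j),\beta)$.
\end{proof}

\appendix

\section{Scaling and the Wick Quantization}\label{aWick}

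The unitary map $u\mapsto h^{d/4}u(h^{1/2}\cdot)$ conjugates $p^w(x,hD_x)$ to the $h=1$ Weyl quantization of $p(h^{1/2}X)$. In the rest of this appendix $h=1$. For an order function $m$, the class $S(m)$ consists of the symbols all of whose derivatives are $\BigO(m)$. We put
\[
\|u\|_s=\sum_{|\alpha|+|\alpha'|\le s}\|x^\alpha D_x^{\alpha'}u\|.
\]
If $r\in S(\langle X\rangle^s)$, then $\|r^wu\|\le C\|u\|_s$, where $C$ is controlled by finitely many seminorms of $r$. We also use the elementary bounds
\begin{equation}\label{eWeylBounds}
\|r^w\|\le\pi^{-d}\|r\|_{L^1},\qquad\text{and}\qquad\|r\|_{L^\infty}\le2^d\|v\|\,\|w\|\ \text{ if }r^w=\langle\cdot,v\rangle w.
\end{equation}

Let $e_{(y,\eta)}(x)=\pi^{-d/4}e^{-(x-y)^2/2+ix\cdot\eta}$. The transform $\mathcal Wu(X)=(2\pi)^{-d/2}\langle u,e_X\rangle$ is an isometry from $L^2(\R^d)$ into $L^2(\R^{2d})$. The Wick quantization of $G$ is $G^{\Wick}=\mathcal W^*G\mathcal W$, and its Weyl symbol is the convolution of $G$ with $\pi^{-d}e^{-|X|^2}$.

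Suppose that $G$ is bounded and Lipschitz, and that all derivatives of $\fa$ of order at least $2$ are bounded. Then $\fa^{\Wick}-\fa^w$ is bounded on $L^2$, and N.~Lerner's composition formula gives, on $\mathcal S$,
\begin{equation}\label{eWickComp}
G^{\Wick}\fa^w=\left(G\fa-\frac12\nabla G\cdot\nabla\fa+\frac1{2i}\{G,\fa\}\right)^{\Wick}+S,\qquad\|S\|\le C\|G\|_{L^\infty}.
\end{equation}
Here $\{G,\fa\}=\partial_\xi G\cdot\partial_x\fa-\partial_xG\cdot\partial_\xi\fa$, and $C$ depends only on finitely many of the bounds for the derivatives of $\fa$ of order at least $2$. See \cite[Section 2.4]{Le} or the appendix of \cite{PS2}, where the normalization differs from ours by a factor $2\pi$.

\end{document}
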